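\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbf C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
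\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\hyp}[3]{F\biggl(\begin{matrix}#1\\#2\end{matrix}\:\bigg|\:#3\biggr)}

\title{Closed forms of $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fres\'an and Jossen found an $E$-function that is transcendental over the algebra generated by hypergeometric $E$-functions. We determine which $E$-functions can be obtained from hypergeometric series with arbitrary complex parameters, and from solutions of regular singular systems, by any number of compositions and implicit definitions. They are exactly the sums of square roots of rational expressions in hypergeometric $E$-functions and roots of the variable. In particular, the function of Fres\'an and Jossen has no such closed form. We also show that the square roots cannot be avoided.
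\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and overview}

The examples with which Siegel \cite{Siegel} illustrated his definition of $E$-functions come from the hypergeometric series of type $(r,q)$,
\[
\hyp{a_1,\ldots,a_r}{b_1,\ldots,b_q}{x}=\sum_{n=0}^\infty\frac{(a_1)_n\cdots(a_r)_n}{(b_1)_n\cdots(b_q)_n}\,x^n .
\]
Taking $r<q$, rational parameters, and $x=\lambda z^{q-r}$ with $\lambda\in\Qb$ gives the \emph{hypergeometric $E$-functions}. Let $\cS$ be the $\Qb[z]$-algebra they generate. Siegel asked whether every $E$-function lies in $\cS$. Gorelov \cite{Gorelov} proved this for $E$-functions of differential order at most two, and Fischler and Rivoal \cite{FR} showed that a positive answer in general would contradict a period conjecture. Fres\'an and Jossen \cite{FJ} then settled the problem by proving that
\[
E_0(z)=\sum_{n=0}^\infty\ \sum_{0\leq m\leq 2n/3}\frac{(\frac14)_{n-m}}{(2n-3m)!\,(2m)!}\,z^n
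\]
is transcendental over $\cS$, and even over the differential $\C$-algebra $\cH$ generated by all solutions of the corresponding hypergeometric equations. The analogous problem for $G$-functions, in which algebraic arguments are allowed, was solved by Fres\'an, Lam, and Qin \cite{FLQ}.

On the face of it, transcendence over $\cS$ only rules out formulas of a very special shape. It says nothing about irrational parameters, Gauss's function, arguments other than $\lambda z^{q-r}$, or nested expressions. Let us therefore call \emph{closed forms} the members of the smallest class of holomorphic germs, in any number of variables, that is stable under composition and implicit functions and contains
\begin{itemize}
\item the complex polynomials;
\item the analytic continuations of all hypergeometric series of type $(r,q)$ with $r\leq q$ and fixed complex parameters;
\item the solutions, at non-singular points, of all integrable linear systems with rational coefficients and regular singularities.
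\end{itemize}
Elementary functions, Lambert's function, elliptic and modular functions, the functions of Appell and Lauricella, and all $G$-functions have closed forms. The broad version of Siegel's problem is the following.

\medskip
\emph{Which $E$-functions have a closed form?}
\medskip

The answer is that all this freedom only adds quotients and square roots to Siegel's operations.

\begin{thmA}
For an $E$-function $f$, the following are equivalent:
\begin{enumerate}
\item[(a)] the germ of $f$ at some point is a closed form;
\item[(b)] $f$ is algebraic over $\cS$;
\item[(c)] $f$ is a finite sum of square roots of elements of $\Frac(\cS)(z^{1/n})$, for some $n\geq1$.
\end{enumerate}
\end{thmA}

There is a parallel statement when all solutions of hypergeometric equations are admitted, including the logarithmic ones. The $E$-functions with a closed form in this \emph{wide sense} are those that are sums of square roots of elements of $\cH$ (Theorem \ref{thm:roots}). One may also add arbitrary $E$-functions to the list, and allow the solution of non-linear differential equations of order at most $\ell$ as a further operation. We then speak of closed forms of \emph{level $\ell$}, and Theorem \ref{thm:main} gives a necessary and sufficient condition in that generality. Level one covers primitives and linear equations of order two. The following examples separate these classes.

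\begin{thmB}\leavevmode
\begin{enumerate}
\item The $E$-function
\[
g(z)=\sum_{n=0}^\infty\biggl(\sum_{k=0}^n\frac{(\frac14)_k(\frac34)_k(\frac12)_{n-k}}{k!^2\,(n-k)!}\biggr)\frac{z^{2n}}{(\frac34)_n(\frac54)_n}
\]
has its square in $\cS$, but does not belong to $\Frac(\cH)$.
\item The $E$-function $\sum_{n\geq1}\bigl(1+\frac12+\cdots+\frac1n\bigr)z^{2n}/n!^2$ belongs to $\cH$, but is transcendental over $\cS$.
\item The function $E_0$ has no closed form of level one, even in the wide sense. For $n\geq3$, the $E$-function
\[
\Phi_n(z)=\sum_{k=0}^\infty b_k\frac{z^k}{k!},\qquad\text{where}\qquad\sum_{k=0}^\infty b_kt^k=(1-t^{n-1}-t^n)^{-1/n},
\]
has differential order $n$ and no closed form of level $n-2$, even in the wide sense.
\end{enumerate}
\end{thmB}

The levels in (3) are optimal, since the Riccati substitution gives a closed form of level $n-1$ for every $E$-function of order $n\geq2$. The series in (2) is the one that occurs in the Bessel function of the second kind. That statement answers a question raised in \cite[3.2]{FJ}.

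Here is how Theorem A is proved. If an abstract derivation of a field of functions obeys the chain rule for the functions in our list, then it obeys it for all closed forms. For $f$ transcendental over $\cS$, we have to build such a derivation that kills $z$ but not $f$. This way of using derivations is due to Ax \cite{Ax} and Wilkie \cite{Wilkie}, and we follow Bl\'azquez-Sanz, Casale, Freitag, and Nagloo \cite{BCFN} in organising them by means of a connection form. For functions defined implicitly from the exponential alone, related results were proved by Jaoui and Kirby \cite{JK}.

The obstruction to building the derivation is a common factor of two pullbacks of $E$-operators, by functions $z$ and $u$ on an algebraic curve. In Section \ref{sec:pull}, we compare $p$-curvatures to show that $u$ is then affine in $z$, and we exclude translations by a monodromy argument. Hence only Siegel's arguments $\lambda z^{q-r}$ matter. In Section \ref{sec:par}, we remove irrational parameters by passing to the centraliser of a reductive subgroup of the Galois group. Section \ref{sec:closed} deduces the equivalence of (a) and (b). Condition (c) amounts to saying that a certain group of components has exponent two, which we check in Section \ref{sec:roots} with Katz's classification \cite{Katz}. The last section proves Theorem B.

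\section{Differential modules on the multiplicative group}

This section fixes notation, describes the derived Lie algebra of the Galois groups we shall meet, and collects the results of Andr\'e and Katz that we need. We use the definition of $E$-functions in \cite[1.2]{FJ}.

\begin{para}
A \emph{module} is an algebraic vector bundle with connection on $\Gm$ over $\C$. We write $\partial=d/dz$ and $\vartheta=z\partial$. The space $\Sol(M)$ of solutions of $M$ is taken in holomorphic functions on the universal cover of $\C^\times$, and $\cP(M)$ is the $\C[z,z^{-1}]$-algebra generated by the entries of a fundamental matrix and of its inverse. Let $G=G_M$ be the differential Galois group, and set
\[
G'=[G^\circ,G^\circ],\qquad \fg=\fg_M=\Lie G,\qquad \fd=\fd_M=[\fg,\fg].
\]
The Lie algebra $\fg$ acts on $\cP(M)$ by derivations that kill $z$ and commute with $\partial$. We refer to \cite{vdPS} for differential Galois theory.
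\end{para}

\begin{para}
Let $\bC$ be the tannakian category of modules that are regular singular at $0$, and whose formal solutions at $\infty$ are spanned by products of exponentials $e^{sz}$ with solutions of regular singular equations. The numbers $s\in\C$ that occur are the \emph{weights}.

For $M$ in $\bC$, the group $G$ contains the monodromy $\gamma$ around $0$. The logarithm $\nu\in\fg$ of the unipotent part of $\gamma$ acts on expansions at $0$ as $2\pi i\,\partial/\partial\log z$. A solution killed by $\nu$ is called \emph{log-free}. The group $G$ also contains, up to simultaneous conjugation, the formal monodromy $\hat\gamma$ and the exponential torus $\T$ at $\infty$. They commute, and the character group of $\T$ is the subgroup of $\C$ generated by the weights. The finite \'etale covers of $\Gm$ being Kummer covers, each of $\gamma$ and $\hat\gamma$ generates $G/G^\circ$. We denote by $\fg_s$ the weight spaces of $\T$ in $\fg$.
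\end{para}

\begin{lem}\label{lem:derived}
Let $M$ be an object of $\bC$.
\begin{enumerate}
\item The spaces $\fg_s$ with $s\neq0$ generate the Lie algebra $\fd$. In particular, $\T$ acts non-trivially on every non-zero quotient of the $\fg$-module $\fd$.
\item The ring $\cP(M)^{G'}$ is contained in the algebra generated by $\log z$ and the functions $e^{sz}$ and $z^a$.
\item A closed normal subgroup of $G$ that contains $\gamma$ contains $G'$.
\end{enumerate}
\end{lem}

\begin{proof}
The subalgebra generated by the $\fg_s$ with $s\neq0$ lies in $\fd$, is normalised by $\fg_0$ and $\hat\gamma$, and is generated by nilpotent elements. It is thus the Lie algebra of a connected closed normal subgroup $B\subseteq G'$ of $G$. The image of $\T$ in $G/B$ centralises the identity component and $\hat\gamma$, so it is central. Every representation of $G/B$ is therefore a sum of subrepresentations with a single weight $s$. Once multiplied by $e^{-sz}$, these are solution spaces of regular singular modules on $\Gm$, which are built from $z^a$ and $\log z$. Hence $G/B$ is commutative and $B=G'$. This gives (1) and (2).

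For (3), it suffices to show that an object of $\bC$ with trivial monodromy is a sum of exponential modules. Such an object extends to a connection on $\mathbb A^1$. If it is simple of rank $n$, twist it by an exponential so that $0$ is a weight. Its irregularity at $\infty$ is then at most $n-1$, and the Euler--Poincar\'e formula \cite[II, 6.21]{Deligne} gives $\dim H^0-\dim H^1\geq1$. So the twisted module is trivial. Finally, exponential modules have no non-split extensions on $\mathbb A^1$, because $\partial+s$ is surjective on $\C[z]$.
\end{proof}

\begin{para}\label{par:andre}
An \emph{$E$-operator} is an element of $\Qb[z,\partial]$ whose image under the Fourier transform $z\mapsto-\partial$, $\partial\mapsto z$ is a $G$-operator. A module is \emph{of type $E$} if it is defined by an $E$-operator. These modules form a tannakian category, which contains the module generated by any given $E$-function \cite[1.10, 2.14, 2.15]{FJ}. By Andr\'e's theorem \cite[Th.\,4.3]{Andre}, they belong to $\bC$, their exponents at $0$ and $\infty$ are rational, and their weights are algebraic. For them, only $s\in\Qb$ and $a\in\Q$ occur in Lemma \ref{lem:derived}\,(2). We also use that a $G$-operator has nilpotent $p$-curvature at all places above a set of primes of Dirichlet density one \cite[IV, 5.3]{AndreG}.
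\end{para}

\begin{para}\label{par:hyp}
Let $P,Q\in\C[t]$ be non-zero polynomials of degrees $r<q$. Set $m=q-r$, and let $\lambda$ be the leading coefficient of $P$ divided by that of $Q$. Let $H(P,Q)$ be the module in the variable $x$ defined by
\[
Q(\theta)-xP(\theta),\qquad \theta=x\,d/dx,
\]
and let $N(P,Q)$ be its pullback by $x=z^m$. We call $N(P,Q)$ a \emph{confluent module} of type $(r,q)$. It belongs to $\bC$. Its exponents at $0$ are $m$ times the roots of $Q$. Its weights are the $m$ values of $m\lambda^{1/m}$, each counted once, and $0$ counted $r$ times. The exponents attached to the weight $0$ are $m$ times the roots of $P$. Twisting by a power of $z$ translates all roots by the same amount.

We say that $N(P,Q)$ is \emph{$E$-hypergeometric} if the roots are rational and $\lambda$ is algebraic. It is then of type $E$, and its dual is again $E$-hypergeometric \cite[3.7, 3.9]{FJ}. The solutions of these modules generate $\cH$, which contains $\log z$ and $z^a$ for $a\in\Q$. Their log-free solutions lie in the $\C$-algebra generated by $\cS$ and these $z^a$. Indeed, such a solution is a sum of series $\sum_nc_nx^{\beta+n}$ with $Q(\beta+n)c_n=P(\beta+n-1)c_{n-1}$, whose tails are hypergeometric. Conversely, a hypergeometric series of type $(r,q)$ is a log-free solution of a hypergeometric equation of type $(r+1,q+1)$, and its derivative is a multiple of a hypergeometric series.
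\end{para}

\begin{para}\label{par:katz}
The following results of Katz hold for complex parameters.
\begin{enumerate}
\item Let $P_0,Q_0$ be obtained by cancelling as many pairs as possible of a root $\alpha$ of $P$ and a root of $Q$ congruent to it modulo $\Z$. The composition factors of $H(P,Q)$ are $H(P_0,Q_0)$ and the rank-one modules with solutions $x^\alpha$, one for each cancelled pair \cite[Cor.\,3.7.5.2]{Katz}.
\item A simple module that is regular singular at $0$ and has irregularity one at $\infty$ is isomorphic to some $H(P,Q)$ \cite[Th.\,3.7.1]{Katz}.
\end{enumerate}
The Galois group of $H(P_0,Q_0)$ has a cyclic group of components. By Clifford theory, $H(P_0,Q_0)$ is thus the direct image under a Kummer cover of a Lie-irreducible module, which is hypergeometric by (2). It follows that $N(P_0,Q_0)$ is a direct sum of Lie-irreducible confluent modules, obtained from one another by rotations of $z$. We call them the \emph{constituents} of $N(P,Q)$. Each of them has a non-zero weight.
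\end{para}

\section{Pullbacks of \texorpdfstring{$E$}{E}-operators}\label{sec:pull}

The aim of this section is to show that the solutions of an $E$-operator at two non-proportional arguments are independent, apart from their commutative parts. A module is called \emph{admissible} if it is a finite direct sum of confluent modules and of pullbacks of modules of type $E$ by maps $z\mapsto\lambda z$ with $\lambda\in\C^\times$.

\begin{prop}\label{prop:curv}
Let $z$ and $u$ be non-constant rational functions on a smooth connected projective curve $C$, and let $M$ and $M'$ be admissible. Suppose that $z^*\End(M)$ and $u^*\End(M')$ have a common subquotient $\cV$ over $\C(C)$ that is irregular at some pole $v$ of $z$. Then $du/dz$ is constant.
\end{prop}

\begin{proof}
We first compute $p$-curvatures. In characteristic $p$, the elements $z^p$ and $\psi=\partial^p$ of the Weyl algebra are central. Suppose that the Fourier transform $\hat L$ of an operator $L$ has nilpotent $p$-curvature. Clearing denominators, we find a non-zero polynomial $b$ and an integer $n$ such that $b(z^p)\partial^{pn}$ is a left multiple of $\hat L$. Then $b(\psi)z^{pn}$ is a left multiple of $L$. So the $p$-curvature of $L$ has eigenvalues in $\overline\F_p$, and this remains true after rescaling $z$.

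The same conclusion holds for a confluent module if $\lambda$ and the roots of $P$ and $Q$ lie in $\F_p$ and $p\nmid m$. Indeed, iterating the relation $Q(\theta)y=xP(\theta)y$ satisfied by the generator $y$ gives
\[
\prod_{j\in\F_p}Q(\theta-j)\,y=x^p\prod_{j\in\F_p}P(\theta+j)\,y .
\]
Since $\prod_j(\theta-j)=z^p\psi/m$, this says that $\psi^q=\lambda m^m\psi^r$.

Now return to characteristic zero. We have $\partial\mathcal O_v\subseteq\mathfrak m_v$. Over the completion at $v$, the module $\cV$ has a basis in which $\partial$ has matrix $S+S'/z$, where $S,S'$ are constant and $S$ is diagonal and non-zero. Approximating this basis, we get a basis over $\C(C)$ in which the matrix $B$ of $\partial$ is regular at $v$ and $B(v)$ is not nilpotent.

Suppose that $u''=\partial^2u$ is non-zero. Spread out all the data over a finitely generated ring $\Lambda\subset\C$ containing the parameters, in such a way that the properties just listed, and the non-vanishing of $u'$ and $u''$, hold in every fibre. The ring $\Lambda$ maps to a number field, and hence to $\F_p$ for a set of primes of positive density. By \ref{par:andre}, we can choose such a reduction in which the $p$-curvatures of $M$ and $M'$ have eigenvalues in $\overline\F_p$.

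The $p$-curvature is $p$-linear in the derivation \cite[5.2]{KatzNil}, and $d/dz=u'\,d/du$. The eigenvalues of $\psi$ on $\cV$ therefore lie both in $\overline\F_p$ and in $(u')^p\,\overline\F_p$. The matrices $B_n$ of $\partial^n$ satisfy $B_{n+1}=\partial B_n+BB_n$, so $B_p(v)=B(v)^p$ and some eigenvalue is non-zero. Thus $u'$ lies in $\overline\F_p$, which contradicts $u''\neq0$.
\end{proof}

\begin{para}\label{par:forms}
Fix $z_0\in\C^\times$ and a point of the universal cover above it. Let $(\K,\partial)$ be a differential closure of the field of meromorphic germs at $z_0$. It is algebraically closed, its constants are $\C$, and every linear system over $\K$ has a fundamental matrix. Let $\Omega$ be the space of K\"ahler differentials of $\K/\C$. Its dual is the space of all $\C$-derivations of $\K$, with no continuity requirement. A $\K$-subspace $J\subseteq\Omega$ is called \emph{integrable} if its elements vanish on $\partial$ and $\dd J\subseteq J\wedge\Omega$. Its annihilator $J^\perp$ is then stable under brackets.

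A \emph{datum} $(A,u)$ consists of an integrable system $\dd Y=AY$ of some rank $N$ with rational coefficients on $\mathbb A^n$, and of a point $u\in\K^n$ at which $A$ has no pole. Finitely many data have a direct sum, on the product of the affine spaces. Given a datum, choose an invertible matrix $Y$ over $\K$ with $\partial Y=(u^*A)(\partial)\,Y$, and set
\[
\omega=Y^{-1}\bigl(\dd Y-(u^*A)Y\bigr).
\]
Then $\omega(\partial)=0$, and $\dd A=A\wedge A$ implies $\dd\omega=-\omega\wedge\omega$. Subtracting a multiple of $\partial$ from a derivation $D$, we can always arrange $Dz=0$ without changing $\omega(D)$. The next lemma is a version for fields of the method of \cite{Ax,BCFN}.
\end{para}

\begin{lem}\label{lem:ax}
Let $(A,u)$ be a datum.
\begin{enumerate}
\item For every integrable $J$, there is a Lie subalgebra $\fh(J)\subseteq\fgl_N(\C)$ such that $\omega(J^\perp)=\fh(J)\otimes\K$.
\item If $u=z$, then $\fh(0)$ is the Lie algebra of the Galois group of the system over $\C(z)$.
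\item Let $W\subseteq\C^N$ be stable under $\fh(0)$. Then $Y(W\otimes\K)$ is stable under the connection $\dd-u^*A$, and is defined over the algebraic closure of $\C(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\nabla=i_\partial\dd$ preserves $J$ and kills the entries $\omega_{ij}$. So if $\sum c_{ij}\omega_{ij}$ lies in $J$, then so does $\sum(\partial c_{ij})\omega_{ij}$. The annihilator of $\omega(J^\perp)$ is thus stable under $\partial$, and hence defined over $\C$. If $D_1,D_2\in J^\perp$ have constant images $\xi_1,\xi_2$, then evaluating $\dd\omega=-\omega\wedge\omega$ gives $\omega([D_1,D_2])=[\xi_1,\xi_2]$. This proves (1).

In (2), an element $\xi$ of the Galois Lie algebra is a derivation of $\C(z,Y)$ over $\C(z)$ sending $Y$ to $Y\xi$. It extends to $\K$, so $\xi\in\fh(0)$. Both Lie algebras have dimension equal to the transcendence degree of $\C(z,Y)$ over $\C(z)$.

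For (3), use the identity $(D-(u^*A)(D))Yw=Y\omega(D)w$ for $w\in W$. It gives the first assertion, and shows that $Y(W\otimes\K)$ is stable under all derivations that kill $\C(u)$. These derivations then kill its reduced echelon basis, whose entries are therefore algebraic over $\C(u)$.
\end{proof}

\begin{thm}\label{thm:indep}
Let $M$ be admissible, and let $(A_i,u_i)$ be finitely many data, with forms $\omega_i$. Suppose for each $i$ that $A_i$ has regular singularities, or that $A_i$ is the system of an admissible module and $u_i\notin\C\cup\C z$. Then every $\xi\in\fd_M$ extends from $\cP(M)$ to a derivation $D$ of $\K$ with $\omega_i(D)=0$ for all $i$.
\end{thm}

\begin{proof}
Consider first the admissible data with $u_i=\lambda_i(z-c_i)$ and $c_i\neq0$. They define systems over $\C(z)$ that are non-singular at $0$. Let $M_1$ be the sum of $M$ and these systems. The elements of its Galois group that act trivially on the added systems form a normal subgroup of $G_M$, which contains the monodromy around $0$. By Lemma \ref{lem:derived}\,(3), the Galois Lie algebra $\fg_1$ of $M_1$ contains $\fd=\fd_M\oplus0$ as an ideal.

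Now take the sum of $(M_1,z)$ and the remaining data. By Lemma \ref{lem:ax}, its Lie algebra $\fh=\fh(0)$ lies in $\fg_1\oplus\bigoplus_i\fgl_{N_i}$ and surjects onto $\fg_1$. We have to prove $\fd\subseteq\fh$. As an $\fh$-module, $\fg_1/(\fh\cap\fg_1)$ is a subquotient of $\bigoplus_i\fgl_{N_i}$. So if the inclusion fails, some simple quotient $V$ of $\fd$ is isomorphic to a subquotient of one of the $\fgl_{N_i}$.

Apply Lemma \ref{lem:ax}\,(3) to the sum of $(\End(M),z)$ and $(\End(A_i),u_i)$, taking for $W$ the subspaces that define these subquotients and the graph of the isomorphism. We obtain a smooth irreducible variety $X$, with function field finite over $\C(z,u_i)$, on which $z^*\End(M)$ and $u_i^*\End(A_i)$ have a common subquotient $\cV$. After enlarging the function field, $\cV$ is the pullback of the connection attached to $V$ on a finite cover of the $z$-line. That connection is irregular above $\infty$, because $\T$ acts non-trivially on $V$ by Lemma \ref{lem:derived}\,(1). Hence the restriction of $\cV$ to any curve in $X$ on which $z$ is non-constant is irregular at a pole of $z$.

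This is impossible if $A_i$ has regular singularities, since regularity passes to pullbacks and subquotients. In the other case, $u_i$ is not an affine function of $z$. Choose an irreducible curve in $X$ through three points whose images under $(z,u_i)$ are not collinear. On this curve, we contradict Proposition \ref{prop:curv}.
\end{proof}

\section{From complex to rational parameters}\label{sec:par}

We now show that, for the purpose of expressing $E$-functions, confluent modules can be replaced by $E$-hypergeometric ones. Some care is needed, because a module with irrational parameters can have tensor constructions with non-trivial factors of type $E$. An example is the module of the product of two Bessel functions of orders $0$ and $\sqrt2$.

\begin{para}\label{par:rational}
Let $G$ be the Galois group of an object of $\bC$. Let $T_0$ and $T_\infty$ be the identity components of the closed subgroups generated by the semisimple parts of $\gamma$ and $\hat\gamma$. Let $T_{\mathrm{tr}}$ be the subtorus of $\T$ on which all characters $s\in\Qb$ are trivial. A representation of $G^\circ$ is called \emph{rational} if these three tori act trivially on it. This means that the corresponding connection on a Kummer cover has rational exponents and algebraic weights, so the notion does not depend on the ambient object. Modules of type $E$ are rational, and a confluent module is rational if and only if it is $E$-hypergeometric.

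Write $G^\circ=R\ltimes U$, with $R$ a Levi subgroup and $U$ the unipotent radical. Let $G_{\mathrm{irr}}$ be the normal subgroup of $G^\circ$ generated by the three tori, and set $R_0=R\cap G_{\mathrm{irr}}$. This is a reductive normal subgroup of $R$ that contains a conjugate of each of the three tori. Hence an irreducible representation of $G^\circ$ is rational as soon as it has a non-zero $R_0$-invariant vector.

Suppose that $V=\Sol(N(P,Q))$ is a representation of $G$. By \ref{par:katz}, it has subrepresentations $V'\subseteq V''$ with $V''/V'=\Sol(N(P_0,Q_0))$, such that the composition factors of $V'$ and $V/V''$ are characters of weight zero. As a representation of $R$, it splits as
\begin{equation}\label{eq:split}
V=V_0\oplus V_1,
\end{equation}
where $V_0\subseteq V''$ maps isomorphically to $V''/V'$, and $V_1\supseteq V'$ is the sum of the characters of weight zero.
\end{para}

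\begin{lem}\label{lem:levi}
The Levi subgroup $R$ can be chosen to contain $T_0$ and to have the following property. The component $e\in\Lie R$ of $\nu$ kills every log-free vector in every representation $V$ as above.
\end{lem}

\begin{proof}
We move $\nu$ into a transversal slice, in the manner of Kostant and Slodowy \cite{Slodowy}. Start with any $R\supseteq T_0$, and let $\fu$ be the space of $T_0$-invariants in $\Lie U$. Then $\nu=e+n$ with $n\in\fu$, and $e$ is nilpotent and fixed by $T_0$. We may assume $e\neq0$. Complete $e$ to an $\fsl_2$-triple in $(\Lie R)^{T_0}$, with lowering element $e^-$.

Each term $\fu_j$ of the lower central series of $\fu$ is the sum of $[e,\fu_j]$ and $\fu_j\cap\ker\ad e^-$. Conjugation by $\exp y$ with $y\in\fu_j$ changes $\nu$ by $[y,e]$ modulo $\fu_{j+1}$. So finitely many such conjugations achieve $[e^-,n]=0$. We keep $\nu$ fixed and conjugate $R$ instead, which preserves the inclusion $T_0\subseteq R$.

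Let $\phi=\phi_0+\phi_1$ be killed by $\nu$, and let $\pi$ be the projection to $V_0$ in \eqref{eq:split}. The elements $e$ and $e^-$ kill $V_1$, and $n\phi_0$ lies in $V'$. Hence $e\phi=e\phi_0=-\pi(n\phi_1)$, and the last vector is killed by $e^-$. In a representation of $\fsl_2$, the image of $e$ meets the kernel of $e^-$ only in zero.
\end{proof}

\begin{lem}\label{lem:mixed}
Let $N=N(P,Q)$ be Lie-irreducible, and suppose that no twist of $N$ by a power of $z$ is rational. Let $\fs_1$ be the sum of the rational simple ideals of the semisimple Lie algebra $\fd_N$. If $\fs_1\neq0$, then $\fs_1$ is isomorphic to $\fsl_2$ and contains $\nu$. Moreover, as a representation of $G_N$, it is the solution space of an $E$-hypergeometric module.
\end{lem}

\begin{proof}
Write $\fd_N=\fs_1\oplus\fs_2$ and $W=\Sol(N)$. By Lemma \ref{lem:derived}\,(1), the ideal $\fs_1$ has a non-zero weight. This weight is algebraic, so $\lambda$ is algebraic and $T_{\mathrm{tr}}$ is trivial.

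Suppose $\fs_2=0$. Then $G_{\mathrm{irr}}$ acts on $W$ by scalars. So the exponents at $0$ are congruent to each other modulo $\Q$, and so are those at $\infty$. The two families have the same sum modulo $\Z$, since $\det N$ has a solution $z^ae^{sz}$. A twist of $N$ is then rational, contrary to the hypothesis. Thus $\fs_2\neq0$, and $W=W_1\otimes W_2$ with $W_i$ a faithful irreducible representation of $\fs_i$.

Let $G_1$ be the Galois group of $H(P,Q)$, which contains $G_N$ with finite index. Its monodromy $\gamma_1$ centralises $T_0$, its formal monodromy $\hat\gamma_1$ centralises $T_\infty$, and each generates $G_1/G_1^\circ$. Hence $G_1$ normalises $G_{\mathrm{irr}}$, and preserves $\fs_1$ and $\fs_2$.

Let $h\in\Lie\T$ be the element acting by $s$ in weight $s$. Write $h=c+h_1+h_2$, with $c$ scalar and $h_i\in\fs_i$. The $h_i$ are semisimple, and non-zero by Lemma \ref{lem:derived}\,(1). So $h$ has at least three distinct eigenvalues, which forces $m\geq2$. Conjugation by $\hat\gamma_1$ multiplies $h$ by a primitive $m$-th root of unity. It follows that $c=0$, and that the spectrum of $h_i$ on $W_i$ contains a set $a_i\mu_m$ with $a_i\neq0$, where $\mu_m$ is the group of $m$-th roots of unity.

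At most $m$ of the $m^2$ sums of an element of $a_1\mu_m$ and an element of $a_2\mu_m$ vanish. On the other hand, $h$ has exactly $m$ non-zero eigenvalues, counted with multiplicity. Hence $m=2$, and these sums exhaust the non-zero eigenvalues. A further eigenvalue of $h_1$ or $h_2$ would produce another one, so $\dim W_1=\dim W_2=2$.

The representation $\fs_1\cong\fsl_2$ of $G_1$ thus defines a simple module, regular singular at $0$, with slopes $0,\frac12,\frac12$ at $\infty$. By \ref{par:katz}\,(2), it is hypergeometric of type $(1,3)$. Its pullback by $x=z^2$ is rational, and hence $E$-hypergeometric.

Finally, an automorphism of $\fsl_2$ that negates a non-zero semisimple element is an involution. So $\hat\gamma=\hat\gamma_1^2$ acts trivially on $\fs_2$. Since $\fs_2$ is not rational, $T_0$ acts non-trivially on it and fixes no non-zero nilpotent element. Therefore $\nu\in\fs_1$.
\end{proof}

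\begin{prop}\label{prop:descent}
Let $M$ be of type $E$, and let $N$ be a finite sum of confluent modules. Let $N'$ be a finite sum of pullbacks of modules of type $E$ by maps $z\mapsto\lambda z$ with $\lambda$ transcendental. There is a finite sum $N^\flat$ of $E$-hypergeometric modules such that every $\xi\in\fd_{M\oplus N^\flat}$ has a lift $\tilde\xi\in\fd_{M\oplus N^\flat\oplus N\oplus N'}$ with the following properties:
\begin{enumerate}
\item $\tilde\xi$ kills $\Sol(N')$;
\item if $\xi$ kills all solutions of $N^\flat$, then $\tilde\xi$ kills all solutions of $N$;
\item if $\xi$ kills the log-free solutions of $N^\flat$, then $\tilde\xi$ kills the log-free solutions of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
The summands of $N^\flat$, and finitely many auxiliary modules, are specified below and depend only on $N$. Let $G$ be the Galois group of the sum of all the modules involved. Choose $R$ as in Lemma \ref{lem:levi}, and conjugate $\T$ into $R$. Let $\fa\subseteq\fd\cap\fg^{R_0}$ be the Lie algebra generated by the spaces $\fg_s\cap\fg^{R_0}$ with $s\neq0$.

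The reductive group $R_0$ acts trivially on $\fg_{M\oplus N^\flat}$, so $\fg^{R_0}$ maps onto this Lie algebra, compatibly with weights. By Lemma \ref{lem:derived}\,(1), $\fa$ maps onto $\fd_{M\oplus N^\flat}$. We take any lift $\tilde\xi\in\fa$.

Since $T_{\mathrm{tr}}\subseteq R_0$, the weights of $\fg^{R_0}$ are algebraic. For each summand of $N'$, the non-zero differences of weights are transcendental. This gives (1). To prove (2) and (3), consider one summand $N(P,Q)$ of $N$, with solution space $V$.

\smallskip
\textbf{Case 1: some constituent has a rational twist.} Twisting by a power of $z$ affects neither the action of $\fd$ nor that of $\nu$. The constituents being rotations of each other, we may thus assume that $N(P_0,Q_0)$ is rational. Each composition factor of $V$ is then either rational, or a character of weight zero that is non-trivial on $T_0$. Hence $V^{R_0}=V^{T_0}$. The canonical complement of this space is the same for $R_0$ and for $T_0$, so both are stable under $\fg^{R_0}$ and $\nu$. The complement has weight zero, and is therefore killed by $\fa$.

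The irrational roots of $P$ and $Q$ come in pairs that are congruent modulo $\Z$. Delete them to obtain $P^\flat$ and $Q^\flat$, and put $N(P^\flat,Q^\flat)$ into $N^\flat$. It suffices to identify its solution space with $V^{T_0}$, compatibly with $\fa$ and $\nu$. Write $P=(t-\alpha)P_1$ with $\alpha$ irrational. The operator $\theta-\alpha$ induces $G$-equivariant maps
\begin{align*}
\Sol N\bigl((t-\alpha)P_1,Q\bigr)&\longrightarrow\Sol N\bigl((t-\alpha+1)P_1,Q\bigr),\\
\Sol N\bigl((t-\alpha)P_1,(t-\alpha)Q_1\bigr)&\longrightarrow\Sol N(P_1,Q_1).
\end{align*}
Their kernels lie in $\C x^\alpha$, so they are injective on $T_0$-invariants. They are even bijective there, since the dimension of the invariants is the number of rational roots of the second polynomial. Using the first map or its inverse, we shift $\alpha$ until it is a root of $Q$. Using the second, we remove the pair. Repeating this gives the required identification.

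\smallskip
\textbf{Case 2: no constituent has a rational twist.} Then $\Hom(V_0,V_1)$ and $\Hom(V_1,V_0)$ have no non-zero $R_0$-invariants, so $\fg^{R_0}$ preserves \eqref{eq:split}. Hence $\fa$ kills $V_1$, and acts on $V_0$ as it does on the sum of the constituents. By Lemma \ref{lem:levi}, the components in the constituents of a log-free vector of $V$ are log-free. We may therefore treat each constituent separately.

On a constituent, $\tilde\xi$ acts through an $R_0$-invariant element $\xi_1$ of the derived Lie algebra. So $\xi_1$ lies in the ideal $\fs_1$ of Lemma \ref{lem:mixed}. If $\fs_1=0$, we are done. Otherwise, put the module with solution space $\fs_1\cong\fsl_2$ into $N^\flat$. Under the hypothesis of (2), $\xi_1$ is central in $\fs_1$, and hence zero. Under that of (3), it commutes with the centraliser of $\nu$ in $\fs_1$. It is then a multiple of $\nu$, and kills the log-free vectors.
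\end{proof}

\section{A criterion for the existence of a closed form}\label{sec:closed}

In this section, we define closed forms precisely and combine Theorem \ref{thm:indep} with Proposition \ref{prop:descent}. We fix a set $\cX$ of $E$-functions that is stable under derivation. In Theorems A and B, this set is empty.

\begin{defn}
The \emph{basic functions} are the holomorphic germs of the following functions and of their derivatives:
\begin{itemize}
\item the coordinates of solutions of regular singular integrable systems $\dd Y=AY$ with rational coefficients, at points where $A$ has no pole;
\item the elements of $\cX$;
\item in the \emph{narrow sense}, the analytic continuations of hypergeometric series with complex parameters and $r\leq q$; in the \emph{wide sense}, all solutions of the operators $Q(\theta)-xP(\theta)$ with complex coefficients, $\deg P\leq\deg Q$, and $\deg Q\geq1$.
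\end{itemize}
For $\ell\geq0$, the \emph{closed forms of level $\ell$} form the smallest class of holomorphic germs that contains the polynomials and the basic functions and is stable under these operations:
\begin{enumerate}
\item composition;
\item passing from $F(x,y)$ to a germ $\phi(x)$ with $F(x,\phi(x))=0$, when $\partial F/\partial y$ is invertible at the base point (here $x,y,F$ may be tuples);
\item passing from germs $F_{ij}(x,y)$ to germs $\phi_1(x),\ldots,\phi_n(x)$ with $n\leq\ell$ that satisfy $\partial\phi_j/\partial x_i=F_{ij}(x,\phi(x))$ for all $i,j$.
\end{enumerate}
A function \emph{has a closed form} if one of its germs is one. By induction, so are then the germs at all nearby points. The closed forms of Theorem A are those of level zero in the narrow sense.
\end{defn}

\begin{para}\label{par:k}
Let $k$ be the differential field generated over $\C$ by $\log z$, the $z^a$ with $a\in\Q$, the functions $\phi(\lambda z)$ with $\phi\in\cX$ and $\lambda\in\Qb$, and by $\cS$ in the narrow case or $\cH$ in the wide case. For $M$ of type $E$, let $\fn_M\subseteq\fg_M$ be the Lie algebra of the Galois group of $M$ over $k$. Since $k$ contains $\cP(M)^{G'}$ by Lemma \ref{lem:derived}\,(2), we have $\fn_M\subseteq\fd_M$.

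Let $u$ be a tuple of holomorphic germs at $z_0$, and let $\phi$ be a germ at $u(z_0)$. The failure of the chain rule is measured by the form
\[
\eta(\phi,u)=\dd(\phi(u))-\sum_i(\partial_i\phi)(u)\,\dd u_i\in\Omega .
\]
It vanishes on $\partial$, it is zero if $\phi$ is a polynomial, and it satisfies
\begin{align}
\eta(F\circ\phi,u)&=\eta(F,\phi(u))+\sum_j(\partial_jF)(\phi(u))\,\eta(\phi_j,u),\label{eq:chain}\\
\dd\eta(\phi,u)&=-\sum_i\eta(\partial_i\phi,u)\wedge\dd u_i.\label{eq:deta}
\end{align}
A \emph{basic subspace} of $\Omega$ is the span of the forms $\eta(\partial^\alpha\phi,u)$, for all multi-indices $\alpha$ and finitely many pairs $(\phi,u)$ with $\phi$ basic. It is integrable by \eqref{eq:deta}.
\end{para}

\begin{lem}\label{lem:chain}
Let $\phi$ be a closed form of level $\ell$, and let $u$ be as above. There are integrable subspaces $J_0\subseteq\cdots\subseteq J_n$ such that $J_0$ is basic, $\dim J_{i+1}/J_i\leq\ell$ for all $i$, and $\eta(\phi,u)\in J_n$.
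\end{lem}

\begin{proof}
Sums of integrable subspaces are integrable, so finitely many such chains can be merged into one. We argue by induction on the construction of $\phi$. For a composition, use \eqref{eq:chain}. For an implicit function, apply \eqref{eq:chain} to $F(x,\phi(x))=0$ and invert the Jacobian. For operation (3), take a chain whose last term contains the forms $\eta(F_{ij},(u,\phi(u)))$, and add the forms $\eta(\phi_j,u)$ to that term. The new space contains all $\eta(\partial_i\phi_j,u)$ by \eqref{eq:chain}, so it is integrable by \eqref{eq:deta}.
\end{proof}

\begin{prop}\label{prop:key}
Let $M$ be of type $E$, and let $J_0$ be a basic subspace. Every $\xi\in\fn_M$ extends from $\cP(M)$ to a derivation in $J_0^\perp$.
\end{prop}

\begin{proof}
In the pairs $(\phi,u)$ defining $J_0$, we may take for $\phi$ one of the listed functions rather than a derivative. We discard the pairs with $u$ constant, whose forms vanish. Call a pair \emph{linear} if $\phi\in\cX$ and $u=\lambda z$, or if $\phi$ is hypergeometric with $m=q-r>0$ and $u=\lambda z^m$.

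Every other pair gives a datum as in Theorem \ref{thm:indep}. For hypergeometric $\phi$ with $m>0$, we take the confluent module at an $m$-th root of $u$. For $m=0$, the equation is regular singular. In each case, the solution vector $y$ containing $\phi(u)$ equals $Yc$ for a constant vector $c$, so the forms $\eta$ of its coordinates are the entries of $Y\omega c$. The derivatives of $\phi$ are linear combinations of these coordinates with rational functions as coefficients. Hence all $\eta(\partial^\alpha\phi,u)$ lie in the span of the entries of $\omega$.

Now consider the linear pairs. We may enlarge $M$, because $\fn_{M\oplus M'}\to\fn_M$ is surjective. So we assume that $\cP(M)$ contains the functions $\phi(\lambda z)$ that occur with $\phi\in\cX$ and $\lambda\in\Qb$. They lie in $k$ and are killed by $\xi$. The remaining functions $\phi(u)$ are solutions of modules $N$ and $N'$ as in Proposition \ref{prop:descent}, and they are log-free in the narrow case.

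Lift $\xi$ to $\fn_{M\oplus N^\flat}$. By \ref{par:hyp}, the lift kills the log-free solutions of $N^\flat$, and in the wide case it kills all of them. Proposition \ref{prop:descent} gives a lift $\tilde\xi$ that kills $\phi(u)$ for every linear pair. It also kills the derivatives of these functions, since it commutes with $\partial$. Theorem \ref{thm:indep}, applied to $M\oplus N^\flat\oplus N\oplus N'$, extends $\tilde\xi$ to a derivation $D$ that annihilates the forms of the non-linear pairs. As $Dz=0$, it annihilates those of the linear pairs too.
\end{proof}

Conditions like the second one below are familiar from the problem of solving a linear equation by equations of lower order; see Singer \cite{Singer} and, for towers of non-linear equations, Freitag, Jimenez, and Nagloo \cite{FJN}.

\begin{thm}\label{thm:main}
Let $f$ be an $E$-function, and let $\fn_f$ be the Lie algebra of the Galois group of its minimal linear differential equation over $k$.
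\begin{enumerate}
\item The function $f$ has a closed form of level zero if and only if it is algebraic over $k$. In the narrow case, this means that $f$ is algebraic over the $\cS$-algebra generated by the $\phi(\lambda z)$ with $\phi\in\cX$ and $\lambda\in\Qb$.
\item For $\ell\geq1$, it has a closed form of level $\ell$ if and only if every non-commutative simple quotient of $\fn_f$ has a proper subalgebra of codimension at most $\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the germ of $f$ at $z_0$ is a closed form of level $\ell$. We may assume $z_0\neq0$. Take a chain $J_0\subseteq\cdots\subseteq J_n$ for $\eta(f,z)$ as in Lemma \ref{lem:chain}. Let $M$ be the module generated by $f$. Lemma \ref{lem:ax}, applied to $(M,z)$, gives Lie subalgebras
\[
\fg_M\supseteq\fh(J_0)\supseteq\cdots\supseteq\fh(J_n),\qquad\dim\fh(J_i)/\fh(J_{i+1})\leq\ell .
\]
By Proposition \ref{prop:key}, $\fh(J_0)$ contains $\fn_M$. Each element of $\fh(J_n)$ is induced by some $D\in J_n^\perp$ with $Dz=0$, and then $Df=\eta(f,z)(D)=0$. Thus $\fh(J_n)$ kills $f$.

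If $\ell=0$, it follows that $\fn_M$ kills $f$, so $f$ is algebraic over $k$. Let $\ell\geq1$, and suppose that a non-commutative simple quotient of $\fn_f$ has no proper subalgebra of codimension at most $\ell$. Lift it to a subalgebra $\fs$ of $\fn_M$ by Levi's theorem. By induction on $i$, every conjugate of $\fs$ under the Galois group over $k$ lies in $\fh(J_i)$, and hence kills $f$. So $\fs$ kills all conjugates of $f$ and maps to zero in $\fn_f$, which is absurd.

For the converse, we first find differential fields $k=k_0\subseteq\cdots\subseteq k_n$ of meromorphic functions on a disc, with $f\in k_n$ and each step of transcendence degree at most $\ell$. This is clear for $\ell=0$. For $\ell\geq1$, we need a chain of closed subgroups from the Galois group down to the trivial group, with steps of codimension at most $\ell$. Such chains exist for finite and for connected solvable groups, so it suffices to treat the simple adjoint quotients of the identity component. A maximal subalgebra of a simple Lie algebra is its own normaliser, and hence algebraic. Each of these quotients thus has a proper closed subgroup of codimension at most $\ell$, and we intersect its conjugates one at a time.

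The elements of $k_0$ are closed forms outside discrete sets. Suppose the same holds for $k_i$, and let $y$ be a transcendence basis of $k_{i+1}/k_i$. By operation (2), each element of $k_{i+1}$ is locally of the form $F(z,y(z))$ with $F$ a closed form, outside a discrete set. This applies to the coordinates of $y'$, so $y$ is a closed form by operation (3). The claim follows for $k_{i+1}$, and finally for $f$.

It remains to prove the second sentence of (1). Let $(c_i)$ be a basis of $\C$ over $\Qb$. The monomials $c_iz^a(\log z)^b$ with $0\leq a<1$ are linearly independent over $\Qb(\!(z)\!)$. Expanding an algebraic relation over $k$ in these monomials gives a relation over the algebra in the statement.
\end{proof}

\section{Square roots}\label{sec:roots}

From now on, $\cX$ is empty. To finish the proof of Theorem A, we bound the group of components of the Galois group over $k$. This is where the classification of hypergeometric Galois groups comes in.

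\begin{thm}[Katz]\label{thm:list}
Let $N$ be a Lie-irreducible $E$-hypergeometric module of type $(r,q)$. The group $G'_N\subseteq\SL_q$ is $\SL_q$ if $q-r$ is odd. Otherwise, it is one of the following:
\begin{enumerate}
\item $\SL_q$, $\Sp_q$, or $\SO_q$;
\item $G_2\subset\SL_7$, $\Spin_7\subset\SL_8$, or the image of $(\SL_2)^3$ in the tensor product of its standard representations;
\item the image of $\SL_3$ in its adjoint representation, or that of $\SL_3\times\SL_3$ in the tensor product of its standard representations.
\end{enumerate}
In case \textup{(3)}, a twist of $N$ by a rational power of $z$ is a tensor construction on $E$-hypergeometric modules of type $(0,3)$ with Galois group $\SL_3$.
\end{thm}

\begin{proof}
See \cite[Th.\,3.6 and Ch.\,4]{Katz}. In this form, the list is \cite[Th.\,4.1]{FJ}, and the last assertion is established in the proof of \cite[Th.\,4.7]{FJ}.
\end{proof}

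We use the following linear algebra. Let $S(W)$ be one of $\SL(W)$, $\Sp(W)$, $\SO(W)$, let $e$ be a nilpotent element of its Lie algebra, and set $W'=\im e/(\im e\cap\ker e)$. The subgroup that fixes pointwise the kernels of $e$ in $W$ and $W^\vee$ acts trivially on $\im e\cap\ker e$ and on $W/\im e$. It is an extension of $S(W')$ by a unipotent group. So it is connected, and it is unipotent if $\dim W'\leq1$.

\begin{lem}\label{lem:components}
Let $S$ be a simply connected almost simple group, not of type $A_1$ or $A_2$, and let $e\in\Lie S$ be nilpotent. Let $\mathcal W$ be a non-empty set of non-trivial irreducible representations, stable under duality, in each of which the image of $S$ is on the list of Theorem \ref{thm:list}. The subgroup $\Gamma$ that fixes pointwise the kernel of $e$ in every $W\in\mathcal W$ has at most two components.
\end{lem}

\begin{proof}
If $\mathcal W=\{W,W^\vee\}$ and the image of $S$ is classical, this follows from the preceding remark, since the kernel of $S\to S(W)$ has order at most two. In the remaining cases, $S$ is $G_2$ or $\Spin_n$ with $5\leq n\leq8$, it acts faithfully on the sum of the members of $\mathcal W$, and some member is orthogonal of dimension between $5$ and $8$. We show by induction on $\dim S$ that $\Gamma$ is then connected. The Jordan types and weighted Dynkin diagrams used below are computed as in \cite[Ch.\,5]{CM}.

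Suppose that $e$ has a Jordan block of size one in an orthogonal member. Then it kills a non-isotropic vector. The stabiliser of this vector is $\Spin_{n-1}$, $G_2$, or $\SL_3$. It contains $\Gamma$, and its Lie algebra contains $e$. We restrict the representations to it. For $\SL_3$ and $\Spin_4=\SL_2\times\SL_2$, the standard representations of the factors and their duals occur, so $\Gamma$ is unipotent. Otherwise, the induction hypothesis applies.

Suppose next that $\dim W'\leq1$ for some member $W$. A semisimple element of $\Gamma$ then acts trivially on $W$, so it is central. It fixes a non-zero vector in every member, so it is trivial. Again $\Gamma$ is unipotent. This covers the types $(3,2,2)$ and $(2,2,2,2)$. It also covers the type $(3,3)$, for which $e$ has type $(3,1)$ on the four-dimensional members.

The orthogonal types that remain are $(5)$, $(7)$, $(4,4)$, and $(5,3)$. Recall that the stabiliser of highest weight vectors in a set of fundamental representations is the derived group of a parabolic subgroup, and is connected. This settles the type $(5)$ for $\Spin_5$ and the type $(7)$ for $G_2$. For $\Spin_7$, the type $(7)$ gives the type $(7,1)$ on the spin representation, which was treated above. In the last two cases, we use Bourbaki's numbering.

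\smallskip
\textbf{Type $(4,4)$.} Up to triality, either $S=\Spin_7$, the diagram of $e$ is $(2,2,0)$, and $\mathcal W=\{V(\varpi_3)\}$; or $S=\Spin_8$, the diagram is $(2,2,0,0)$, and $\mathcal W=\{V(\varpi_3),V(\varpi_4)\}$. The kernel of $e$ in $V(\varpi_i)$ is spanned by the vectors of weights $\varpi_i$ and $\varpi_i-\alpha_i$. Their wedge product is a highest weight vector of weight $\varpi_2$. So $\Gamma$ lies in the semidirect product of a unipotent group with the $\SL_2$ attached to $\alpha_1$. It contains this $\SL_2$, and is therefore connected.

\smallskip
\textbf{Type $(5,3)$.} Here $S=\Spin_8$, the diagram is $(2,0,2,2)$, and we may assume that $V(\varpi_3)$ and $V(\varpi_4)$ are members. The part of degree two of $\Lie S$ consists of three copies of the standard representation $\C^2$ of the $\SL_2$ attached to $\alpha_2$. The element $e=(e_1,e_3,e_4)$ has a dense orbit in it under the group of degree zero, so $e_3$ and $e_4$ are not proportional.

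The stabiliser of the highest weight vectors of $V(\varpi_3)$ and $V(\varpi_4)$ is an extension of $\SL_3$ by a unipotent group. For $i=3,4$, it acts through the same three-dimensional representation of $\SL_3$ on the layer of $V(\varpi_i)$ just below the highest weight. The vectors of degree two form a copy of $\C^2$ in this layer, in which the kernel of $e$ is spanned by $e_i$. So the image of $\Gamma$ in $\SL_3$ fixes two independent vectors, and $\Gamma$ is unipotent.
\end{proof}

\begin{thm}\label{thm:roots}
An $E$-function $f$ that is algebraic over $k$ is a finite sum of functions whose squares lie in $\Frac(\cS)(z^{1/n})$, for some $n$, in the narrow case, and in $\cH$ in the wide case.
\end{thm}

\begin{proof}
For a finite sum $N$ of $E$-hypergeometric modules, let $\Sigma$ be the space of its log-free solutions in the narrow case, and of all its solutions in the wide case. Choose $N$ so that $f$ is algebraic over the differential field generated by $\Sigma$ and the functions $e^{sz}$, $z^a$, $\log z$ that lie in $\cP(N)$. Add to $N$ the constituents of its summands, the modules of type $(0,3)$ given by Theorem \ref{thm:list}, and the duals of all these.

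Let $M$ be the module generated by $f$, and set $G=G_{M\oplus N}$. All conjugates of $f$ are algebraic over $\cP(N)$, so $G\to G_N$ has finite kernel. Let $\Gamma\subseteq G'$ be the subgroup fixing $\Sigma$ pointwise. By Lemma \ref{lem:derived}\,(2), its fixed field lies in $k$, and by construction $\Gamma^\circ$ fixes $f$. We claim that $\Gamma/\Gamma^\circ$ has exponent at most two.

Choose $R$ and $e$ as in Lemma \ref{lem:levi}, but set $e=0$ in the wide case. Let $\Gamma_R\subseteq[R,R]$ be the subgroup fixing the kernel of $e$ in every constituent. Since the constituents are summands of $N$, the projection $G'\to[R,R]$ maps $\Gamma$ into $\Gamma_R$. Conversely, $\Gamma_R\subseteq\Gamma$ by Lemma \ref{lem:levi} and \eqref{eq:split}. So $\Gamma$ is an extension of $\Gamma_R$ by a unipotent group. It suffices to prove the claim for the preimage $\tilde\Gamma$ of $\Gamma_R$ in the simply connected cover $\prod_iS_i$ of $[R,R]$.

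Every almost simple factor $S_i$ acts non-trivially on some constituent. By Theorem \ref{thm:list}, two factors can act on the same constituent only if both are $\SL_2$ or both are $\SL_3$. Hence $\tilde\Gamma$ is a product of groups covered by Lemma \ref{lem:components} and of a subgroup of a product of copies of $\SL_2$ and $\SL_3$. Each component of this last group contains a semisimple element $t=(t_i)$, so it is enough to show $t^2=1$.

A factor $\SL_3$ acts on two constituents by its standard representation and its dual, and so $t_i=1$. If a factor $\SL_2$ acts on a constituent as $\SO_3$, then $t_i$ fixes the square of a non-zero vector, and so $t_i=\pm1$. Otherwise, it acts on a tensor product of standard representations of one or more factors $\SL_2$. In each of them, choose $v_j\neq0$ killed by $e$. Then $t$ fixes $v=\bigotimes v_j$, so $t_jv_j=\tau_jv_j$ with $\prod\tau_j=1$. Replacing $v_j$ by an independent eigenvector of $t_j$ turns $v$ into a vector $w_j$ with eigenvalue $\tau_j^{-2}$, and $ew_j\in\C v$. The kernel of $e$ thus has codimension at most one in the span of the $w_j$. Hence at most one $\tau_j^2$ differs from $1$, and then none does. This proves the claim.

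It follows that $f$ is a sum of eigenvectors $f_\chi$ of $\Gamma$ whose squares are invariant. In the wide case, $\Gamma$ is normal and its invariants are generated by $\cP(N)$ and $\cP(M\oplus N)^{G'}$, so they lie in $\cH$. In the narrow case, $f_\chi$ is a rational linear combination of conjugates of $f$. So $f_\chi^2\in k$ is algebraic over $\cS$, by Theorem \ref{thm:main}\,(1). The field $\bigcup_n\Frac(\cS)(z^{1/n})$ is algebraically closed in $k$, because $k$ arises from it by extending the constants from $\Qb$ to $\C$ and adjoining the transcendental element $\log z$. This concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Conditions (a) and (b) are equivalent by Theorem \ref{thm:main}\,(1). They imply (c) by Theorem \ref{thm:roots}, and (c) clearly implies (b).
\end{proof}

\section{\texorpdfstring{$E$}{E}-functions with and without closed forms}

We now prove the three parts of Theorem B in turn. The first rests on the isogeny $\Sp_4\to\SO_5$, through a Wronskian identity known from the theory of Calabi--Yau equations \cite[2.2]{Almkvist}.

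\begin{prop}
The series $g$ of Theorem B is an $E$-function outside $\Frac(\cH)$. It satisfies
\[
g^2=F_+F_-+z(F_+'F_--F_+F_-'),
\]
where
\[
F_+=\hyp{\frac34,\frac34,\frac34}{1,1,\frac54,\frac32,\frac32}{4z^2}\qquad\text{and}\qquad F_-=\hyp{\frac14,\frac14,\frac14}{1,1,\frac34,\frac12,\frac12}{4z^2}.
\]
\end{prop}

\begin{proof}
Let $u_n$ be the inner sum in the definition of $g$. Then $\sum u_nx^n$ is the $G$-function $(1-x)^{-1/2}\,{}_2F_1(\frac14,\frac34;1;x)$. The coefficient of $z^{2n}/(2n)!$ in $g$ is $4^nu_n(\frac12)_n(1)_n/\bigl((\frac34)_n(\frac54)_n\bigr)$. As $G$-functions are stable under Hadamard products, $g$ is an $E$-function. Gauss's equation gives the recurrence
\[
n^2u_n=\bigl(2n(n-1)+\tfrac{11}{16}\bigr)u_{n-1}-\bigl((n-1)^2-\tfrac1{16}\bigr)u_{n-2}.
\]
In the variable $x=z^2$, the function $g$ is therefore killed by the self-adjoint operator
\[
L=\theta^4+\theta a\theta+b,\qquad a=-\tfrac1{16}-2x,\qquad b=x^2-\tfrac{11}{16}x .
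\]

For solutions $y,\tilde y$ of $L$, set $w_{ij}=\theta^iy\,\theta^j\tilde y-\theta^jy\,\theta^i\tilde y$ and $w=w_{01}$. Differentiating shows that $w_{03}-w_{12}+aw$ is constant, so the Galois group of $L$ lies in $\Sp_4$. It also gives
\[
2w_{13}=\theta(\theta^2+a)w\qquad\text{and}\qquad(\theta^2+a)w_{13}=2b\,\theta w+\theta(b)w .
\]
Hence $w$ is killed by
\[
(\theta^2+a)\theta(\theta^2+a)-4b\theta-2\theta(b)=\theta\bigl(\theta^2-\tfrac1{16}\bigr)^2-4x\bigl(\theta+\tfrac12\bigr)^3 .
\]
This hypergeometric operator is irreducible by \ref{par:katz}\,(1). It is not Kummer induced, as $3$ and $5$ are coprime, so its group contains $\SO_5$ by Theorem \ref{thm:list}. Its solution space is a quotient of $\bigwedge^2\Sol(L)$. The group of $L$ is thus $\Sp_4$.

The operator $L$ has solutions $y_\pm=x^{\pm1/4}(1+O(x))$. Writing $\Wr$ for Wronskians with respect to $\theta$, we get $w_\pm=\Wr(g,y_\pm)=\pm\frac14x^{\pm1/4}F_\pm$ by comparing leading terms. Jacobi's identity reads $\Wr(w_-,w_+)=g\Wr(g,y_-,y_+)$. The last factor is a power series. It solves the adjoint of $L$, which is $L$, so it is a multiple of $g$. Comparing constant terms yields the formula for $g^2$.

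Suppose that $g\in\Frac(\cH)$. Since $L$ is irreducible, $\Sol(L)$ is then a representation of $G_N$ for some finite sum $N$ of $E$-hypergeometric modules. The simply connected cover of $[R,R]$ has a factor $\Sp_4$ acting on $\Sol(L)$ by its standard representation. The centre of this factor acts non-trivially on $\Sol(N)$, and hence on some constituent. By Theorem \ref{thm:list}, this constituent is the standard representation, of type $(0,4)$ or $(2,4)$. It has at least three distinct weights, and these are a translate of the weights $\pm s,\pm s'$ of $\Sol(L)$. But the numbers $\pm s\pm s'$ are $0,0,4,-4$, as we read off from the operator of order five. So $s'=\pm s$, and $\Sol(L)$ has only two distinct weights. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:log}
Let $N=N(P,Q)$ be $E$-hypergeometric, with $H(P,Q)$ simple. Let $y=\sum_{j=0}^ny_j(\log z)^j$ be a solution, where the $y_j$ are Puiseux series and $y_n\neq0$. Then $y_0,\ldots,y_{n-1}$ are transcendental over $\cS$.
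\end{prop}

\begin{proof}
Suppose that $y_j$, with $j<n$, is algebraic over the algebra generated by $z$ and finitely many hypergeometric $E$-functions. Apply Lemma \ref{lem:levi} to the sum of their modules, of $N$, and of the module defined by $\vartheta^2$. The resulting derivation $e$ kills the chosen hypergeometric $E$-functions, and hence $y_j$. It kills $\log z$, since $R$ acts trivially on a unipotent representation. On the semisimple representation $\Sol(N)$, it agrees with $\nu$. Comparing powers of $\log z$ in $ey=\nu y$ gives $ey_l=2\pi i(l+1)y_{l+1}$ for all $l$. So $y_{j+1}=\cdots=y_n=0$, a contradiction.
\end{proof}

Part (2) of Theorem B follows, because $\vartheta^2-4z^2$ has the solution
\[
\log z\sum_{n=0}^\infty\frac{z^{2n}}{n!^2}-\sum_{n=1}^\infty\Bigl(1+\frac12+\cdots+\frac1n\Bigr)\frac{z^{2n}}{n!^2}.
\]

\begin{lem}\label{lem:phi}
For $n\geq3$, the series $\Phi_n$ is an $E$-function of order $n$ that is transcendental over $\cH$, and its Galois group contains $\SL_n$.
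\end{lem}

\begin{proof}
The series $B(t)=\sum b_kt^k$ is algebraic, so $\Phi_n$ is an $E$-function. We have $B(t)=\prod_i(1-s_it)^{-1/n}$, where $s_1,\ldots,s_n$ are the roots of $s^n-s-1$. This polynomial has Galois group $\mathfrak S_n$ over $\Q$ by \cite{Osada}. Write $B(t)/(1-s_it)=\sum_kc_{ik}t^k$, and set $y_i=\sum_kc_{ik}z^k/(k+1)!$. The relations $c_{ik}-s_ic_{i,k-1}=b_k$ and $\sum_ic_{ik}=n(k+1)b_k$ give
\[
\Phi_n=\frac1n\sum_jy_j\qquad\text{and}\qquad\vartheta y_i=(s_iz-1)y_i+\frac1n\sum_jy_j .
\]

This system defines an object $M$ of $\bC$. Its exponents at $0$ are integers, its weights are the $s_i$, and its exponents at $\infty$ are all congruent to $1/n$ modulo $\Z$. The determinant of a submodule of rank $r$ has a solution $z^ae^{sz}$, where $a$ is congruent both to $0$ and to $r/n$. So $M$ is simple. It is even Lie-irreducible, because $\hat\gamma$ preserves each weight line.

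The rational linear relations among the $s_i$ form a proper $\mathfrak S_n$-stable subspace of $\Q^n$ containing $(1,\ldots,1)$, so they are spanned by this vector. Hence $\T$ is a maximal torus of $\SL_n$. The Lie algebra $\fg_M$ is then spanned by diagonal matrices and some elementary matrices $E_{ij}$. The pairs $(i,j)$ that occur, together with the diagonal, form a transitive relation. By irreducibility, all pairs occur. Thus $\fg_M\supseteq\fsl_n$.

Suppose that $\Phi_n$ is algebraic over $\cH$. For a suitable sum $N=\bigoplus N_j$ of $E$-hypergeometric modules, $\fg_{M\oplus N}$ then embeds in $\bigoplus\End(\Sol N_j)$. So the simple module $\fsl_n$ is a subquotient of one $\End(\Sol N_j)$. By the description of weights in \ref{par:hyp}, the ratio $(s_1-s_2)/(s_1-s_3)$ lies in a cyclotomic field. It is therefore fixed by the $3$-cycle $(1\,2\,3)$, which means that $s_1,s_2,s_3$ form an equilateral triangle. The same holds for any three of the roots. This is impossible for $n\geq4$. For $n=3$, it would force $s^3-s-1$ to have no linear term.
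\end{proof}

\begin{proof}[Proof of Theorem B\,(3)]
Let $f=\Phi_n$, or let $f=E_0$ and $n=3$. The module $M$ generated by $f$ has rank $n$, its Galois group contains $\SL_n$, and $f$ is transcendental over $\cH$. For $\Phi_n$ this is Lemma \ref{lem:phi}, and for $E_0$ it is shown in \cite[5.3, 5.7, 5.8]{FJ}. In the wide case, $k=\Frac(\cH)$ is a union of Picard--Vessiot fields. So $\fn_M$ is a non-zero ideal of $\fg_M$ contained in $\fd_M$, and hence $\fn_f=\fn_M=\fsl_n$.

A maximal subalgebra of $\fsl_n$ is the Lie algebra of a closed subgroup of $\SL_n$. A maximal torus acts on the quotient by this subgroup with finite kernel, and hence with finite generic stabiliser. The subalgebra therefore has codimension at least $n-1$. By Theorem \ref{thm:main}\,(2), the function $f$ has no closed form of level $n-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Almkvist} G.~Almkvist, \emph{Calabi--Yau differential equations of degree 2 and 3 and Yifan Yang's pullback}, arXiv:math/0612215.

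\bibitem{AndreG} Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects Math., Vieweg, Braunschweig, 1989.

\bibitem{Andre} Y.~Andr\'e, \emph{S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de puret\'e et de dualit\'e}, Ann. of Math. (2) \textbf{151} (2000), 705--740.

\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{CM} D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem{Deligne} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math., vol.~163, Springer, 1970.

\bibitem{FR} S.~Fischler and T.~Rivoal, \emph{On Siegel's problem for $E$-functions}, arXiv:1910.06817.

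\bibitem{FJN} J.~Freitag, L.~Jimenez, and J.~Nagloo, \emph{Special classes of functions}, arXiv:2604.26187.

\bibitem{FJ} J.~Fres\'an and P.~Jossen, \emph{A non-hypergeometric $E$-function}, Ann. of Math. (2) \textbf{194} (2021), 903--942. Numbering as in arXiv:2012.11005.

\bibitem{FLQ} J.~Fres\'an, Y.~H.~J.~Lam, and Y.~Qin, \emph{On Siegel's problem and Dwork's conjecture for $G$-functions}, arXiv:2502.02147.

\bibitem{Gorelov} V.~A.~Gorelov, \emph{On the Siegel conjecture for second-order homogeneous linear differential equations}, Math. Notes \textbf{75} (2004), 513--529.

\bibitem{JK} R.~Jaoui and J.~Kirby, \emph{Integration in finite terms and exponentially algebraic functions}, arXiv:2510.26248.

\bibitem{KatzNil} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Katz} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud., vol.~124, Princeton University Press, 1990.

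\bibitem{Osada} H.~Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$}, J. Number Theory \textbf{25} (1987), 230--238.

\bibitem{vdPS} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss., vol.~328, Springer, 2003.

\bibitem{Siegel} C.~L.~Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preu\ss. Akad. Wiss., Phys.-Math. Kl. \textbf{1} (1929).

\bibitem{Singer} M.~F.~Singer, \emph{Solving homogeneous linear differential equations in terms of second order linear differential equations}, Amer. J. Math. \textbf{107} (1985), 663--696.

\bibitem{Slodowy} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math., vol.~815, Springer, 1980.

\bibitem{Wilkie} A.~J.~Wilkie, \emph{Some local definability theory for holomorphic functions}, Model theory with applications to algebra and analysis, Vol.~1, London Math. Soc. Lecture Note Ser., vol.~349, Cambridge University Press, 2008, pp.~197--213.

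\end{thebibliography}

\end{document}
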